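# The ergodic convergence problem for finite-state mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-player game with long-run average cost on a finite state space, under Lasry–Lions monotonicity. For large $N$ it has exactly one stationary symmetric closed-loop Nash equilibrium. The feedback and the cost of this equilibrium are within $C/N$ of those given by the ergodic master equation. The feedback estimate and propagation of chaos hold uniformly in time, in the horizon and in small discount rates. No estimate uniform in $N$ is assumed on the equilibria. An explicit example shows that convergence can fail when the jump rates are not bounded below.

## 1. Introduction

The convergence problem asks whether exact Nash equilibria of an $N$-player game converge to the mean field game (MFG) equilibrium.

On a fixed horizon, the closed-loop problem was solved under monotonicity by Cardaliaguet, Delarue, Lasry and Lions [3]. The finite-state case is due to Bayraktar–Cohen [2] and Cecchin–Pelino [7]. These proofs use Gronwall's lemma, and their constants grow with the horizon. Lacker's compactness method [14] also works on a fixed horizon.

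For long horizons, the best previous results known to us are the following.

- Ergodic equilibria converge when each player observes only her own state (Lasry–Lions [15]; see also [1]).
- The ergodic master equation is well posed (Cardaliaguet–Porretta [5] on the torus, Cohen–Zell [9] on finite state spaces).
- Feedbacks built from this equation are $O(N^{-1/2})$-Nash equilibria (Cohen–Zell [10]). They propagate chaos uniformly in time with weak error $O(1/N)$ (Cohen–Huffman [8]). These results do not concern exact equilibria.
- With history-dependent strategies, convergence is false even under monotonicity (Cardaliaguet–Rainer [6]).
- For linear-quadratic, strongly displacement monotone games, Redaelli [16] proves convergence uniformly in time. He also proves uniqueness for the ergodic Nash system among quadratic solutions obeying prescribed scaling and monotonicity bounds. Cohen–Zitridis [11] prove turnpike estimates for open-loop displacement monotone games.

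Convergence of exact *Markov* equilibria of ergodic games is stated as open in [6], and for finite state spaces in [8, 10]. We solve it on finite state spaces for symmetric equilibria, in which all players use the same function of time, their own state and the empirical measure. We do not treat diffusions, or infinite-horizon equilibria that depend on the players' labels.

The difficulty is that an equilibrium feedback has no a priori regularity. The population could be metastable, and relative values could be exponentially large in $N$.

To exclude this, we start two copies of the game where the error between the Nash system and the master equation is largest and smallest. Near an extremum the error cannot fluctuate much. Since jumps occur at a total rate of order $N$, a single jump then barely changes it. Monotonicity forces both copies to follow the mean field feedback so closely that they coalesce. This bounds the gap between the two extrema.

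The idea that noise destroys incentives at extreme continuation values comes from repeated games; see Sannikov–Skrzypacz [18].

## 2. Setting and results

Let $S$ be the simplex of probability row vectors on $\{1,\dots,d\}$, with $d\ge2$. We write $|\cdot|$ for the $\ell^1$ norm, $\mathbf 1$ for the constant vector, and $[u]=\max_xu_x-\min_xu_x$.

A player in state $x$ chooses jump rates $a=(a_y)_{y\ne x}\in[a_-,a_+]^{d-1}$. She pays the running cost $f(x,a)+F_x(m)$, where $m$ is the empirical measure. The discount rate is $r\ge0$ and the horizon is $T\in(0,\infty]$. If $T<\infty$ there is a terminal cost $G_x(m)$; otherwise we put $G=0$. The *ergodic game* is the case $r=0$, $T=\infty$, in which the cost is the limsup of the expected time averages.

Put
$$H_x(u)=\min_a\Big\{f(x,a)+\sum_{y\ne x}a_y(u_y-u_x)\Big\},$$
and let $\gamma(u)$ be the rate matrix whose row $\gamma_x(u)$ is given by the minimizer. The MFG system started from $(t,m)$ is
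$$-\dot u+ru=H(u)+F(\mu),\qquad \dot\mu=\mu\gamma(u),\qquad \mu_t=m. \tag{1}$$
We require $u_T=G(\mu_T)$ if $T<\infty$, and $\sup_s[u_s]<\infty$ if $T=\infty$.

**Assumptions.**

- **(A1)** $0<a_-<a_+<\infty$, and each $f(x,\cdot)$ is continuous and strongly convex.
- **(A2)** $F,G:S\to\mathbb R^d$ are $C^{1,1}$ and monotone: $(m-m')\cdot(F(m)-F(m'))\ge0$, and likewise for $G$.
- **(A3)** There are $R<R'$ such that all solutions of (1) satisfy $[u_s]\le R$, and $\gamma$ has a Lipschitz derivative on $\{[u]<R'\}$.

By (3) below, the first part of (A3) always holds with
$$R=R_*:=\frac{\operatorname{osc}f+\operatorname{osc}F}{2a_-}+\operatorname{osc}G.$$
Thus (A3) asks for smoothness of the Hamiltonian on the relevant bounded set, as in [8–10]. For example, it holds for all $F,G$ when
$$f=\sum_y\big((a_y-a_-)\log(a_y-a_-)+(a_+-a_y)\log(a_+-a_y)\big).$$

Lemma 2 constructs the solution $U(t,m)\in\mathbb R^d$ of the master equation
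$$-\partial_tU+rU=H(U)+F(m)+DU\cdot(m\gamma(U)). \tag{2}$$
In the ergodic case $U(t,m)=U(m)-\varrho t$, where $\varrho$ is the MFG value.

**The Nash system.** Let $n=Nm$ be the vector of occupation numbers. Let $n^{yz}$ be obtained from $n$ by moving one player from $y$ to $z$, and put $\nabla_{yz}\varphi(n)=\varphi(n^{yz})-\varphi(n)$.

In a *symmetric Markov profile*, every player in state $x$ uses the rates $\alpha_x(t,n)$. Deviating players may use arbitrary nonanticipative strategies.

The Nash system for the values $V_x(t,n)$, defined for $n_x\ge1$, is
$$-\partial_tV_x+rV_x=H_x(p^x)+F_x(n/N)+\sum_{y\ne z}(n_y-1_{y=x})\,\alpha_{yz}\nabla_{yz}V_x, \tag{N}$$
where
$$p^x=\big(V_z(t,n^{xz})\big)_z,\qquad \alpha_x=\gamma_x(p^x).$$

We call a solution *admissible* in either of two cases:

- $T<\infty$ and $V(T,n)=G(n/N)$;
- $T=\infty$ and $\sup_t\operatorname{osc}_{x,n}V_x(t,n)<\infty$, with a bound that may depend on $N$ in any way.

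For $T<\infty$, (N) describes the unique Markov perfect equilibrium [2, 7], so symmetry is no restriction.

**Theorem A (ergodic game).** *Assume (A1)–(A3) with $r=0$, $T=\infty$. There are $N_0,C$ such that the following hold for $N\ge N_0$.*

1. *There is exactly one stationary symmetric Markov Nash equilibrium $\alpha^N$.*
2. *Its feedback and its cost $\lambda^N$ satisfy*
$$\max_{x,n:\,n_x\ge1}\big|\alpha^N_x(n)-\gamma_x(U(n/N))\big|\le\frac CN,\qquad|\lambda^N-\varrho|\le\frac CN.$$
3. *Every symmetric Markov Nash equilibrium, even a time-dependent one, has cost $\lambda^N$.*

The order $1/N$ for the cost is optimal (Section 7). Theorem A will follow from a more general statement.

**Theorem B (all horizons).** *Assume (A1)–(A3). There are $r_0>0$, $N_0$ and $C$, depending only on the data in the assumptions, such that the following hold for all $r\in[0,r_0]$, $T\in(0,\infty]$ and $N\ge N_0$.*

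**(a)** *Let $V$ be any admissible solution, and put $w(t,n)=V(t,n)-U(t,n/N)$. Whenever $n_x,n'_y\ge1$,*
$$|\alpha_x(t,n)-\gamma_x(U(t,n/N))|\le\frac CN,\qquad |w_x(t,n)-w_y(t,n')|\le\frac{C\log(2+|n-n'|)}N.$$

**(b)** *If $T=\infty$, admissible solutions exist. They all have the same feedback, and it does not depend on time.*

**(c)** *Let the players $X^i$ use $\alpha$ and start i.i.d. with law $\mu_0$. Let $m^N_t$ be their empirical measure, and let $\mu$ solve (1) from $(0,\mu_0)$. For $\Phi\in C^{1,1}(S)$ and $k\le N$,*
$$\sup_t\big|\mathbb E\Phi(m_t^N)-\Phi(\mu_t)\big|\le\frac CN\big(\|D\Phi\|_\infty+\operatorname{Lip}D\Phi\big),$$
$$\sup_t\big\|\operatorname{Law}(X^1_t,\dots,X_t^k)-\mu_t^{\otimes k}\big\|_{TV}\le\frac{Ck^2}N.$$

**Theorem C (the lower bound on rates is needed).** *Take states $\sigma=\pm1$, flip rates $a\in[0,2]$, and costs*
$$f=\tfrac12(a-1)^2,\qquad F_\sigma(m)=\sigma\hat m-\tfrac{15}2\hat m^2,$$
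*where $\hat m$ is the mean of $m$. This game is monotone. Its unique stationary MFG equilibrium has $\hat m=0$ and value $0$.*

*For large $N$, the ergodic game has a stationary symmetric Markov Nash equilibrium with strictly positive rates whose cost tends to $-2$. Under its invariant law, $\hat m$ converges to the uniform distribution on $[-1,1]$.*

*If instead $a\in[a_-,2]$ for any fixed $a_-\in(0,\frac12]$, then Theorem A applies to the same costs.*

Unless stated otherwise, constants are independent of $N$, $T$, $r$ and the solution considered. Total variation is normalized to be at most $1$.

## 3. The mean field system

By (A1), $\gamma$ is Lipschitz, $DH=\gamma$, and both $H$ and $\gamma$ are unchanged by adding multiples of $\mathbf 1$. Strong convexity gives
$$H_x(u)+\gamma_x(u)\cdot(v-u)-H_x(v)\ge c|\gamma_x(u)-\gamma_x(v)|^2.$$

A chain with all off-diagonal rates at least $a_-$ is resampled uniformly at rate $\kappa=da_-$. Its transition matrices therefore satisfy
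$$[\Pi_{s,\sigma}u]\le e^{-\kappa(\sigma-s)}[u],\qquad|\xi\Pi_{s,\sigma}|\le e^{-\kappa(\sigma-s)}|\xi|\quad\text{if }\xi\cdot\mathbf 1=0. \tag{3}$$

The first lemma is a stochastic form of the long-time duality estimates of [4, 5]. It does not use (A3).

**Lemma 1.** *There is $\beta>0$ such that the following holds for $r\le\beta$. Let $(u,\mu)$ solve (1) on $[t,T)$. Let $(v_s,m_s)\in\mathbb R^d\times S$ be an adapted process, bounded on bounded time intervals, with $[v_s]$ bounded, and with $v_T=G(m_T)$ if $T<\infty$. Suppose*
$$dm=(m\gamma(v)+h)\,ds+dM,\qquad dv=(rv-H(v)-F(m)+h')\,ds+dM',$$
*where $M,M'$ are square-integrable martingales started at $0$. Suppose that a bounded function $\mathcal E(s)$ dominates each of*
$$\mathbb E(|h_s|^2+|h_s'|^2),\qquad \tfrac d{ds}\mathbb E(M_s\cdot M_s),\qquad \tfrac d{ds}\mathbb E(M_s\cdot M_s').$$
*Then*
$$\mathbb E|m_s-\mu_s|^2+\mathbb E[v_s-u_s]^2\le Ce^{-2\beta(s-t)}\mathbb E|m_t-\mu_t|^2+C\int_t^Te^{-2\beta|s-\sigma|}\mathcal E(\sigma)\,d\sigma .$$

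*Proof.* Put $\xi=m-\mu$ and $\eta=v-u$, and define
$$X=\mathbb E|\xi|^2,\quad Y=\mathbb E([\eta]^2),\quad \Psi=\mathbb E\,\xi\cdot\eta,\quad Q=\mathbb E\sum_xm_x|\gamma_x(v)-\gamma_x(u)|^2 .$$
Then $|\Psi|\le\sqrt{XY}$. The coordinates of $h$ and of $M$ sum to zero.

The drift of $\xi$ is $\xi\gamma(u)+m(\gamma(v)-\gamma(u))+h$, and $\gamma(u)$ is deterministic. Duhamel's formula, (3) and the Itô isometry give
$$X(s)\le Ce^{-\kappa(s-t)}X(t)+C\int_t^se^{-\kappa(s-\sigma)}(Q+\mathcal E)\,d\sigma .$$

Next, $H(v)-H(u)=\Gamma\eta$ for the adapted rate matrix $\Gamma=\int_0^1\gamma(u+q\eta)\,dq$. Let $\Pi$ be its pathwise propagator. Apply the product rule to $e^{-r(\sigma-s)}\Pi_{s,\sigma}\eta_\sigma$, condition on the past at time $s$, and use (3). This gives
$$Y(s)\le Ce^{-\kappa(T-s)}X(T)+C\int_s^Te^{-\kappa(\sigma-s)}(X+\mathcal E)\,d\sigma,$$
with no terminal term if $T=\infty$.

Fix $s$ and let $\omega(\sigma)=e^{-2\beta|s-\sigma|}$, with $\beta\le\kappa/4$. Set
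$$B=\omega(t)X(t)+\int\omega\mathcal E,\qquad Z=\sup\omega(X+Y)+\int\omega(X+Y)<\infty .$$
The two preceding bounds imply $Z\le C(B+\int\omega Q)$.

Itô's product rule, strong convexity and monotonicity of $F$ give
$$\Psi'\le r\Psi-cQ+C\sqrt{\mathcal E(X+Y)}+\mathcal E .$$
If $T<\infty$, then $\Psi(T)\ge0$ by monotonicity of $G$. If $T=\infty$, then $\omega\Psi\to0$. Integrating $(\omega\Psi)'$ therefore yields
$$c\int\omega Q\le3\beta Z+C\sqrt{BZ}+B.$$
For small $\beta$ we conclude that $Z\le CB$. ∎

From now on $r\le\beta$. The next lemma is of the type proved in [5, 9]. We include a proof to obtain uniformity in $T$ under our assumptions.

**Lemma 2.** *System (1) has a solution. The flow $\mu^{t,m}$ is unique, and $u$ is unique, up to adding $ce^{rs}\mathbf 1$ when $T=\infty$. There is a $C^1$ solution $U$ of (2) such that $u_s=U(s,\mu_s)$ solves (1), and*
$$\|DU(t,\cdot)\|_\infty+\operatorname{Lip}DU(t,\cdot)\le C,\qquad \|D\mu_s^{t,\cdot}\|_\infty+\operatorname{Lip}D\mu_s^{t,\cdot}\le Ce^{-\beta(s-t)}. \tag{4}$$
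*If $T=\infty$, then $U$ is independent of $t$ for $r>0$, and has the form $U(m)-\varrho t$ for $r=0$.*

*Proof.* For $T<\infty$, existence follows from Schauder's theorem applied to the best-response map on flows. For $T=\infty$, take a locally uniform limit of finite-horizon solutions after subtracting suitable multiples of $e^{rs}\mathbf 1$; this is possible because $[u]\le R_*$.

For solutions started from $m^0$ and $m^1$, with $\varepsilon=|m^0-m^1|$, Lemma 1 gives
$$|\mu_s^0-\mu_s^1|+[u_s^0-u_s^1]\le C\varepsilon e^{-\beta(s-t)}. \tag{5}$$
This proves the uniqueness statements.

When $T=\infty$ the flow is autonomous, and by (5) it has a unique rest point. The corresponding $\bar u_s$ can be chosen constant if $r>0$, and of the form $\bar u-\varrho s\mathbf 1$ if $r=0$. We normalize all other solutions by $u_s-\bar u_s\to0$, which is possible by (5) and the backward equation.

In all cases set $U(t,m)=u^{t,m}_t$. Integrating the backward equation and using (5) shows that $U$ is uniformly Lipschitz in $m$.

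By (A2), (A3) and (5), the average of the two solutions solves (1) with errors $O(\varepsilon^2e^{-2\beta(s-t)})$. If $T<\infty$, there is also a terminal error $g=O(\varepsilon^2e^{-2\beta(T-t)})$. We remove it by subtracting $e^{-(T-s)}g$ from the averaged $u$, which preserves the order of the errors.

Compare the result, by Lemma 1, with the solution started from $(m^0+m^1)/2$. The midpoint second differences of $\mu_s$, and of $u_s$ modulo $\mathbf 1$, are $O(\varepsilon^2e^{-\beta(s-t)})$. Integrating the backward equation shows that those of $U(t,\cdot)$ are $O(\varepsilon^2)$.

A continuous function with such a bound is both semiconvex and semiconcave, hence $C^{1,1}$ with a comparable constant. This proves (4).

Finally, the identity $U(s,\mu_s)=u_s$ shows that $U$ is continuous in time. By (4), so is $DU$. Differentiating the identity at $s=t$ gives a continuous right time derivative satisfying (2). Hence $U$ is $C^1$. ∎

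With $U=U(t,m)$, define the linear map
$$A(t,m)\zeta=\gamma(U)\zeta+DU\cdot\big(m\,(D\gamma(U)\zeta)\big).$$
It is bounded and Lipschitz in $m$, and $A\mathbf 1=0$.

**Lemma 3.** *Let $\mu$ be a flow from (1), and suppose $\dot\zeta-r\zeta+A(s,\mu_s)\zeta=g$. Assume $\zeta_T=0$ if $T<\infty$, and $\sup_s[\zeta_s]<\infty$ if $T=\infty$. Then*
$$[\zeta_t]\le C\int_t^Te^{-\beta(s-t)}|g_s|\,ds.$$

*Proof.* By Duhamel's formula, it suffices to prove $[\zeta_t]\le Ce^{-\beta(s-t)}[\zeta_s]$ for homogeneous solutions on $[t,s]$.

After subtracting a multiple of $e^{r\sigma}\mathbf 1$, Gronwall's lemma gives $|\zeta_\sigma|\le C[\zeta_s]$ for $s-1\le\sigma\le s$. So we may assume $s\ge t+1$.

Let $\psi(\sigma)=1\wedge(s-\sigma)_+$, and solve
$$v_\sigma=U(\sigma,m_\sigma)+\varepsilon\psi(\sigma)\zeta_\sigma,\qquad\dot m=m\gamma(v),\qquad m_t=\mu_t.$$
On the fixed interval $[t,s]$ we have $m-\mu=O(\varepsilon)$. By (2) and Taylor's formula, Lemma 1 applies with $h=0$, with $h'=\varepsilon\psi'\zeta+O(\varepsilon^2)$ on $[t,s]$, and with $h'=0$ afterwards. At time $t$ it gives
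$$\varepsilon^2[\zeta_t]^2\le C\varepsilon^2e^{-2\beta(s-t)}[\zeta_s]^2+O(\varepsilon^4).$$
Divide by $\varepsilon^2$ and let $\varepsilon\to0$. ∎

## 4. Population chains

In this section $\alpha(t,n)$ is any measurable feedback with rates in $[a_-,a_+]$. The occupation numbers $n_s$ form a Markov chain with generator
$$\mathcal L\varphi=\sum_{y\ne z}n_y\alpha_{yz}\nabla_{yz}\varphi .$$
We use the notation
$$\mathcal D=\partial_t+\mathcal L-r,\qquad \mathcal R_\theta g(t,n)=\mathbb E_{t,n}\int_t^Te^{-\theta(s-t)}g(s,n_s)\,ds,$$
$$|\nabla\varphi|=\max_{y,z:\,n_y\ge1}|\nabla_{yz}\varphi|,\qquad\chi_k(n)=1_{\{\min_yn_y<k\}},\qquad\chi=\chi_1.$$

**Lemma 4 (occupation).** *There is $c_0\in(0,1)$ such that, with $q=c_0N(1\wedge(s-t))$,*
$$\mathbb E_{t,n}\chi_k(n_s)\le d\,e^{-q/8}\qquad\text{whenever }q\ge2k.$$
*In particular, $\mathcal R_\theta\chi_k\le C_\theta k/N$ for $k\ge1$.*

*Proof.* Each coordinate of $n_s$ stochastically dominates the birth–death chain started from $0$ with birth rate $a_-(N-i)$ and death rate $da_+i$ in state $i$. At time $s$ this chain is binomial with mean at least $q$. Apply Chernoff's bound, and integrate in $s$. ∎

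The next lemma says that a function is nearly flat along chains started at its extrema. Its constant does not depend on the oscillation $K$.

**Lemma 5 (flatness).** *Let $\theta>0$ and $r\le\theta/2$. Let $\varphi(s,n)$ be real-valued and $C^1$ in time, with $\operatorname{osc}\varphi(s,\cdot)\le K<\infty$ for all $s$. Fix $t,n,n'$, and write $\langle g\rangle=\mathcal R_\theta g(t,n)+\mathcal R_\theta g(t,n')$. For $1\le k\le N$,*
$$\big\langle(1\wedge|\nabla\varphi|)(1-\chi_k)\big\rangle\le C_\theta\frac{\log N}{\sqrt k}\Big(K-\varphi(t,n)+\varphi(t,n')+\langle|\mathcal D\varphi|\rangle+\frac1N\Big).$$

*Proof.* Run independent chains from $n$ and $n'$, and put
$$Y_s=K-\varphi(s,n_s)+\varphi(s,n_s')\in[0,2K],\qquad\Lambda=Y_t+\langle|\mathcal D\varphi|\rangle .$$
The drift of $Y$ is at most $rY_s+|\mathcal D\varphi|(s,n_s)+|\mathcal D\varphi|(s,n_s')$. Dynkin's formula gives
$$\mathbb E\int_t^Te^{-\theta(s-t)}Y_s\,ds\le2\Lambda/\theta. \tag{6}$$

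For $\lambda>0$ let $\psi(y)=\lambda(1-e^{-y/\lambda})$. On $[0,\infty)$ we have $0\le\psi'\le1$ and $y\psi'\le\psi\le y$. For $0\le y\le\lambda$ we also have
$$\psi(y)+\psi'(y)h-\psi(y+h)\ge\tfrac1{3e}\min(h^2/\lambda,|h|).$$
Dynkin's formula for $e^{-\theta(s-t)}\psi(Y_s)$ therefore gives
$$\mathbb E\int_t^Te^{-\theta(s-t)}1_{\{Y_s\le\lambda\}}\sum_{\text{jumps}}(\text{rate})\,\min(h^2/\lambda,|h|)\,ds\le3e\Lambda. \tag{7}$$
Here the sum runs over the possible jumps of the two chains, and $h$ is the resulting change in $Y$.

When $\chi_k(n_s)=0$, every jump of the first chain has rate at least $a_-k$. The same holds for the second chain. Moreover, for every $\lambda>0$,
$$|h|\le\sqrt k\,\min(h^2/\lambda,|h|)+\lambda/\sqrt k. \tag{8}$$

On $\{Y_s\le\sqrt k\}$, apply (8) with the least $\lambda\in\{2^i/N:i\ge0\}$ such that $\lambda\ge Y_s$. Only $O(\log N)$ values of $\lambda$ occur. By (7), the first term of (8) contributes at most $C\Lambda/\sqrt k$ for each value. Since $\lambda\le2Y_s+1/N$, the second term is controlled by (6).

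On $\{Y_s>\sqrt k\}$, use $1\le Y_s/\sqrt k$ and (6). ∎

**Corollary 6.** *If in addition $\mathcal R_\theta|\mathcal D\varphi|\le K$ everywhere, then $\mathcal R_\theta|\nabla\varphi|\le C_\theta KN^{-1/3}\log N$.*

*Proof.* By scaling, assume $K=1$. Apply Lemmas 4 and 5 with $n'=n$ and $k=N^{2/3}$. ∎

**Lemma 7 (coalescence).** *Suppose $|\alpha_x(t,n)-\gamma_x(U(t,n/N))|\le B/N$ whenever $n_x\ge1$. There are $\kappa_B>0$, $C_B$ and $N_B$ such that, for $N\ge N_B$,*
$$\|\operatorname{Law}_{t,n}(n_s)-\operatorname{Law}_{t,n'}(n_s)\|_{TV}\le C_B|n-n'|e^{-\kappa_B(s-t)}.$$

*Proof.* Constants in this proof may depend on $B$. We couple two chains and put $\Delta_s=n_s-n_s'$.

Let $q,q'$ be their rates for a given move. While $\Delta\ne0$, they make this move together at rate $(q\wedge q'-a_-)_+$, and separately at the remaining rates. Once $\Delta=0$ they move together. The total rate of separate moves is at most $C|\Delta|$. While $\Delta\neq0$, each feasible move of the first chain occurs separately at rate at least $a_-$.

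*Contraction.* Let $\mu,\mu'$ be the flows from $n/N$ and $n'/N$, and put $\bar\Delta=N(\mu-\mu')$. By (4), we can fix $\tau$ such that $|\bar\Delta_{t+\tau}|\le|\Delta_t|/4$.

The field $b(s,m)=m\gamma(U(s,m))$ is uniformly $C^{1,1}$ in $m$. On $[t,t+\tau]$, Gronwall's lemma gives
$$\mathbb E|\Delta_s|\le C|\Delta_t|,\qquad\mathbb E\big(|n_s/N-\mu_s|+|n_s'/N-\mu_s'|\big)\le CN^{-1/2}.$$
In particular, the martingale part of $\Delta$ has second moment at most $C|\Delta_t|$.

The drift of $\Delta$ is $\Gamma\Delta+O(1)$, and $\frac d{ds}\bar\Delta=\bar\Gamma\bar\Delta$. Here $\Gamma$ and $\bar\Gamma$ are the averages of $Db$ over the corresponding segments. They are bounded, and $\mathbb E|\Gamma-\bar\Gamma|\le CN^{-1/2}$. Hence
$$\mathbb E|\Delta_{t+\tau}-\bar\Delta_{t+\tau}|\le C\big(N^{-1/2}|\Delta_t|+|\Delta_t|^{1/2}+1\big).$$
For large $N$ this gives $\mathbb E|\Delta_{t+\tau}|\le\frac12|\Delta_t|+C_1$.

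*Meeting.* If $\Delta\ne0$, choose a positive coordinate $y$ and a negative coordinate $z$ of $\Delta$. A separate move $y\to z$ of the first chain lowers $|\Delta|$ by $2$. It has rate at least $a_-$, and the total rate of separate moves is bounded while $|\Delta|\le4C_1$. Thus $|\Delta_t|\le4C_1$ implies $\mathbb P(\Delta_{t+\tau}=0)\ge c_1>0$.

Now put $W(\Delta)=(|\Delta|+2C_1/c_1)1_{\{\Delta\ne0\}}$. The two estimates give $\mathbb EW(\Delta_{t+\tau})\le\rho W(\Delta_t)$ for a fixed $\rho<1$. Iterating proves the lemma. ∎

## 5. Proof of Theorem B(a)

Let $V$ be admissible, and use the notation of Section 4 for its feedback $\alpha$. Write $m=n/N$ and $\ell_x=f(x,\alpha_x)+F_x(m)$. Throughout, $N$ is large.

### Step 1. Comparing and extending the values

For each player $i$, the process
$$e^{-rs}V_{X^i_s}(s,n_s)+\int_t^se^{-r\sigma}\ell_{X^i_\sigma}(\sigma,n_\sigma)\,d\sigma$$
is a martingale. Two players in different states meet at rate at least $2a_-$, and their values agree when they meet. The difference of their values is bounded, by admissibility. Optional stopping at the meeting time or at $T$ gives
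$$|V_x(t,n)-V_y(t,n)|\le R_*\qquad\text{if }n_x,n_y\ge1 .$$

The average value $\bar V=\sum_ym_yV_y$ satisfies $\mathcal D\bar V=-\sum_ym_y\ell_y$. For $n_x=0$, define
$$V_x(t,n)=\bar V(t,n)+\mathbb E_{t,n}(V_x-\bar V)(\sigma_x\wedge T,n_{\sigma_x\wedge T}).$$
Here $\sigma_x$ is the first time state $x$ is occupied, and $V(T,n)=G(m)$ in all coordinates if $T<\infty$. Now $V(t,n)\in\mathbb R^d$ is defined everywhere, and $[V]\le2R_*$.

For $n_x=0$, the backward Kolmogorov equation gives
$$\mathcal DV_x=-\sum_ym_y\ell_y-r(V_x-\bar V). \tag{9}$$
For $n_x\ge1$, equation (N) gives
$$\begin{aligned}\mathcal DV_x&=-H_x(p^x)-F_x+\sum_{z\ne x}\alpha_{xz}\nabla_{xz}V_x\\&=-\ell_x-\sum_{z\ne x}\alpha_{xz}\,(V_z-V_x)(t,n^{xz}).\end{aligned} \tag{10}$$
In particular, $|\mathcal DV|\le C$.

Set
$$w=V-U,\qquad j=1\wedge\max_x|\nabla w_x|,\qquad\varepsilon=j+\chi+1/N .$$
We have $p^x_z=V_z+\nabla_{xz}V_z$ and $|\nabla U|\le C/N$. Together with (9) and (10), this gives
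$$|\alpha_x-\gamma_x(V)|\le C(j+1/N)\quad(n_x\ge1),\qquad|\mathcal DV+H(V)+F|\le C\varepsilon. \tag{11}$$
The truncation in $j$ is harmless because both left sides are bounded.

Taylor's formula gives $\mathcal LU=DU\cdot(m\alpha)+O(1/N)$. By (2) and (11),
$$\mathcal Dw=-(H(V)-H(U))-DU\cdot\big(m(\gamma(V)-\gamma(U))\big)+O(\varepsilon).$$
Therefore
$$|\mathcal Dw|\le C([w]+\varepsilon),\qquad|\mathcal Dw+A(t,m)w|\le C([w]^2+\varepsilon). \tag{12}$$
For the second bound, use (A3) when $[w]<R'-R$, and Lipschitz continuity otherwise.

### Step 2. Controlling the feedback by future values of $j$

Start the chain at $(t,n)$, and let $\mu=\mu^{t,n/N}$. We apply Lemma 1 to $v_s=V(s,n_s)$ and $m_s=n_s/N$.

The quadratic variation of $m$ has rate $O(1/N)$. The covariation of $m$ and $v$ has rate
$$\sum_{y\ne z}m_y\alpha_{yz}\nabla_{yz}(V_z-V_y),$$
which is $O(j+1/N)$ because $[V]$ is bounded. By (11) and $\varepsilon^2\le3\varepsilon$, we may take $\mathcal E(s)=C\,\mathbb E\varepsilon(s,n_s)$. Thus
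$$\mathbb E\big(|m_s-\mu_s|^2+[w(s,n_s)]^2\big)\le C\int_t^Te^{-2\beta|s-\sigma|}\,\mathbb E\varepsilon(\sigma,n_\sigma)\,d\sigma. \tag{13}$$

By (12), the vector $\zeta_s=\mathbb Ew(s,n_s)$ satisfies
$$|\dot\zeta-r\zeta+A(s,\mu_s)\zeta|\le C\,\mathbb E\big([w]^2+|m_s-\mu_s|^2+\varepsilon\big).$$
Lemma 3, (13) and Fubini's theorem give $[w]\le C\mathcal R_\beta\varepsilon$. By Lemma 4 and (11), there is a constant $B$ such that
$$[w]\le C\Big(\frac1N+\mathcal R_\beta j\Big),\qquad|\alpha_x-\gamma_x(U)|\le\frac BN+C(j+\mathcal R_\beta j). \tag{14}$$
It is essential below that these bounds are linear in $j$.

All constants so far are uniform in $r\le\beta$. With $\kappa_B$ from Lemma 7, we now fix
$$\delta=\frac1{100},\qquad\theta=\min\Big(\frac\beta2,\frac{\delta\kappa_B}2\Big),\qquad r_0=\frac\theta2,\qquad\tau_N=\frac{2\log N}{\kappa_B}.$$
Then $e^{\theta\tau_N}\le N^\delta$. Assume $r\le r_0$, and put $J=\mathcal R_\theta j$.

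By the Markov property, $\mathcal R_\theta\mathcal R_\beta j\le2J/\beta$. So (12), (14) and Lemma 4 give
$$[w]+\mathcal R_\theta|\mathcal Dw|\le C(1/N+J). \tag{15}$$

Let $\alpha^\circ_x$ be the point of the segment from $\gamma_x(U)$ to $\alpha_x$ that is closest to $\alpha_x$ among those within $B/N$ of $\gamma_x(U)$. Lemma 7 applies to $\alpha^\circ$.

Couple the $\alpha$-chain and the $\alpha^\circ$-chain started at $(t,n)$. By (14), they separate at rate at most $CN(j+\mathcal R_\beta j)$. So they separate before time $t+\tau_N$ with probability at most $CN^{1+\delta}J(t,n)$.

Consequently, for $t\le s\le t+\tau_N$, the $\alpha$-chain satisfies
$$\|\operatorname{Law}_{t,n}(n_s)-\operatorname{Law}_{t,n'}(n_s)\|_{TV}\le C|n-n'|e^{-\kappa_B(s-t)}+CN^{1+\delta}\big(J(t,n)+J(t,n')\big). \tag{16}$$
At $s=t+\tau_N$, the first term is at most $C/N$.

### Step 3. Starting from the extrema

Let $K=\sup_t\operatorname{osc}_{x,n}w_x(t,n)$. At this point we know only that $K$ is finite. Choose $t$, $(x,n)$ and $(x',n')$ with
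$$w_x(t,n)-w_{x'}(t,n')\ge K-1/N .$$
Define $\langle\cdot\rangle$ as in Lemma 5 for these starting points, and put $I=\langle j\rangle$. By (15), for every state $y$,
$$K-w_y(t,n)+w_y(t,n')+\langle|\mathcal Dw|\rangle\le C(1/N+I). \tag{17}$$
Apply Lemma 5 to each $w_y$ and sum over $y$:
$$\langle j(1-\chi_k)\rangle\le C\frac{\log N}{\sqrt k}\Big(\frac1N+I\Big). \tag{18}$$

We use (18) twice. First take $k=N^\delta$. Since $\langle\chi_k\rangle\le Ck/N$ and $I\le2/\theta$, we can absorb the term containing $I$ and obtain
$$I\le CN^{\delta-1}. \tag{19}$$

Next put $t_*=T\wedge(t+1+\tau_N)$, and suppose $t_*<T$. Take $k=c_0N/2$ in (18). After time $t+1$, the event $\{\chi_k=1\}$ has exponentially small probability by Lemma 4. Hence
$$\mathbb EJ(t+1,n_{t+1})+\mathbb EJ(t+1,n'_{t+1})\le CN^{\delta-3/2}\log N .$$
Apply (16) from time $t+1$. The laws of $n_{t_*}$ and $n'_{t_*}$ are then at distance at most
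$$C/N+CN^{2\delta-1/2}\log N\le\tfrac12 .$$

If instead $t_*=T$, then $w(t_*,\cdot)=0$. In either case, Dynkin's formula gives
$$w_x(t,n)-w_x(t,n')\le\frac K2+CN^\delta\langle|\mathcal Dw|\rangle .$$
Combining this with (17) and (19), we obtain
$$K\le CN^{2\delta-1}. \tag{20}$$

### Step 4. The rate $1/N$

By (12), $|\mathcal Dw|\le C(K+\chi+1/N)$. Corollary 6 and (20) now apply at every starting point and give
$$\sup J\le CN^{3\delta-4/3}. \tag{21}$$
By (15), $[w]\le C/N$ everywhere. By (12), we can therefore write $\mathcal Dw_x=g_1+g_2$ with $|g_1|\le C/N$ and $|g_2|\le C(j+\chi)$.

Take arbitrary $t,n,n'$. Apply Dynkin's formula on $[t,T\wedge(t+\tau_N)]$ from both starting points, and subtract. By (16) and (21), the two laws at time $s$ are at distance at most
$$\min\big(1,\,C|n-n'|e^{-\kappa_B(s-t)}\big)+CN^{4\delta-1/3}. \tag{22}$$
There are three contributions to $w_x(t,n)-w_x(t,n')$.

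- The terminal terms contribute at most $CKN^{4\delta-1/3}\le C/N$.
- The terms in $g_1$ contribute at most $C/N$ times the time integral of (22). This is at most $C\log(2+|n-n'|)/N$.
- The terms in $g_2$ contribute at most $CN^\delta\sup J+C/N\le C/N$, by (21) and the first bound of Lemma 4.

Together with $[w]\le C/N$, this proves the estimate on $w$. In particular $j\le C/N$, and (14) gives the estimate on $\alpha$. ∎

We record two consequences of (12), (13) and Lemma 4:
$$|\mathcal Dw|\le C(1/N+\chi),\qquad\sup_s\mathbb E_{t,n}|m_s-\mu^{t,n/N}_s|^2\le C/N. \tag{23}$$

## 6. Uniqueness, chaos and the ergodic game

### Proof of Theorem B(b)

*Existence.* Fix a stationary symmetric feedback for the other players. A single player then faces a Markov decision problem on the pairs $(x,n)$ with $n_x\ge1$. This problem has finitely many states and compact action sets, and it is irreducible under every stationary policy.

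Its discounted or average-cost optimality equation has a solution (see [17], after uniformization). A stationary policy is optimal exactly when it attains the minimum in this equation at every state. In the average-cost case, necessity holds because every invariant law has full support. By Dynkin's formula, such a policy is also optimal among history-dependent strategies.

The minimizer is unique by (A1), so the best-response map is single-valued. Its graph is closed because costs depend continuously on stationary policies. Brouwer's theorem gives a fixed point.

This also shows that stationary symmetric equilibria are exactly the feedbacks of solutions of (N) of the form $V(n)$ if $r>0$, or $V(n)-\lambda t$ if $r=0$. These solutions are admissible.

*Uniqueness.* Let $V,\tilde V$ be admissible, and extend both as in Step 1. Put
$$\varphi=V-\tilde V,\qquad Z=\sup_t\operatorname{osc}_{x,n}\varphi_x(t,n)<\infty .$$
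Operators without a tilde belong to $V$.

By Section 5, $|\nabla V|+|\nabla\tilde V|\le C/N$, and both $p^x$ and $\tilde p^x$ lie within $C/N$ of $U$ modulo $\mathbf 1$. Also $|\alpha-\tilde\alpha|\le C\min(Z,1/N)$. Since $f(x,\gamma_x(p))=H_x(p)-\gamma_x(p)\cdot p$, we have $|\ell-\tilde\ell|\le CZ$.

Insert (9) and (10) into the identity
$$\mathcal D\varphi=\mathcal DV-\tilde{\mathcal D}\tilde V-(\mathcal L-\tilde{\mathcal L})\tilde V .$$
This first gives $|\mathcal D\varphi|\le CZ$ everywhere. Where $\chi=0$, we have more precisely
$$\begin{aligned}H_x(p^x)-H_x(\tilde p^x)&=\gamma_x(U)\cdot\varphi+O(|\nabla\varphi|+Z/N),\\
\alpha-\tilde\alpha&=D\gamma(U)\varphi+O(|\nabla\varphi|+Z/N),\\
\alpha_{xz}\nabla_{xz}V_x-\tilde\alpha_{xz}\nabla_{xz}\tilde V_x&=O(|\nabla\varphi|+Z/N),\\
(\mathcal L-\tilde{\mathcal L})\tilde V&=DU\cdot(m(\alpha-\tilde\alpha))+O(Z/N+ZN|\nabla\tilde w|).\end{aligned}$$
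Hence, everywhere,
$$|\mathcal D\varphi+A(t,m)\varphi|\le C|\nabla\varphi|+CZ\big(1/N+\chi+N|\nabla\tilde w|\big). \tag{24}$$

Corollary 6 gives $\mathcal R_\theta|\nabla\varphi|\le CZN^{-1/3}\log N$. It also applies to $\tilde w$. Indeed, $\tilde w$ has oscillation $O(N^{-1}\log N)$, and by (23),
$$|\mathcal D\tilde w|\le|\tilde{\mathcal D}\tilde w|+|(\mathcal L-\tilde{\mathcal L})\tilde w|\le C(1/N+\chi).$$
So $\mathcal R_\theta(N|\nabla\tilde w|)\le CN^{-1/3}\log^2N$. It follows that $\mathcal R_\theta$ of the right side of (24) is at most $CZN^{-1/4}$.

Apply Lemma 3 to $\mathbb E\varphi(s,n_s)$. By (23), replacing $A(s,m_s)$ with $A(s,\mu_s)$ costs at most $CZN^{-1/2}$. We obtain
$$[\varphi]\le CZN^{-1/4},\qquad\text{and then, by (24),}\qquad\mathcal R_\theta|\mathcal D\varphi|\le CZN^{-1/4}.$$

Finally, apply Dynkin's formula on $[t,t+\tau_N]$ from two arbitrary starting points, and use (22). This gives
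$$Z\le CZ\big(N^{\delta-1/4}+N^{4\delta-1/3}\big).$$
For large $N$ this forces $Z=0$, so $\alpha=\tilde\alpha$. ∎

### Proof of Theorem B(c)

Given (a), we can use the weak-error argument of [8, 12, 13]. Normalize $\|D\Phi\|_\infty+\operatorname{Lip}D\Phi=1$. Fix $s$, and put $\Phi_t(m)=\Phi(\mu_s^{t,m})$.

This function is constant along the flow, so $\partial_t\Phi_t+D\Phi_t\cdot(m\gamma(U))=0$. By (4), part (a) and Taylor's formula,
$$|(\partial_t+\mathcal L)\Phi_t|\le Ce^{-\beta(s-t)}/N .$$
Integrating gives $|\mathbb E\Phi(m^N_s)-\mathbb E\Phi_0(m^N_0)|\le C/N$.

Since $m_0^N$ has mean $\mu_0$ and variance $O(1/N)$, we also have $|\mathbb E\Phi_0(m_0^N)-\Phi_0(\mu_0)|\le C/N$. This proves the first estimate.

Given $m^N_s$, the first $k$ players form a sample without replacement. Its law is within $k^2/N$ of $(m_s^N)^{\otimes k}$ in total variation. For a set $E$ of $k$-tuples, the function $\Phi(m)=m^{\otimes k}(E)$ has first and second derivatives $O(k^2)$. Applying the first estimate to it proves the second. ∎

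### Proof of Theorem A

Part 1 and the feedback estimate follow from Theorem B and the characterization of stationary equilibria above.

For the stationary solution, $\mathcal Dw=(\varrho-\lambda^N)\mathbf 1+\mathcal Lw$. Integrate the first bound in (23) against the invariant law. By Lemma 4, this gives $|\lambda^N-\varrho|\le C/N$.

For part 3, fix $N\ge N_0$; constants may now depend on $N$. Let $\alpha(t,n)$ be a measurable symmetric Markov equilibrium, and consider one player's best-response problem.

Under any Markov policy, every pair $(x,n)$ with $n_x\ge1$ has probability at least $c>0$ one time unit after any start. Hence the finite-horizon best-response values have uniformly bounded oscillation. Subtract constants and pass to a subsequential limit. This yields a solution $V$ of the best-response equation on $[0,\infty)$ with bounded oscillation, that is, equation (N) with the given $\alpha$ in the last term.

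Put $\alpha_x^*=\gamma_x(p^x)$ and $\rho(t)=\max_{x,n}|\alpha_x-\alpha_x^*|^2$. Let $\mathcal J_\tau$ denote the player's expected cost on $[0,\tau]$. Dynkin's formula and strong convexity give
$$\mathcal J_\tau(\alpha)\ge\mathcal J_\tau(\alpha^*)+c\int_1^\tau\rho\,dt-C .$$
Choose $\tau_k\to\infty$ along which $\mathcal J_\tau(\alpha^*)/\tau$ tends to its limsup. The Nash property then implies two facts:

- $\tau_k^{-1}\int_0^{\tau_k}\rho\,dt\to0$;
- $\mathcal J_{\tau_k}(\alpha)/\tau_k$ converges to the equilibrium cost.

Suppose $\rho(t_i+\cdot)\to0$ in $L^1_{\rm loc}$ along some sequence $t_i$. After subtracting constants, the functions $V(t_i+\cdot)$ are precompact for locally uniform convergence. Every limit is an admissible solution of (N). By Theorem B(b), $\alpha^*(t_i)\to\alpha^N$.

Thus for each $\eta>0$ there are $L,\eta'>0$ such that $\int_t^{t+L}\rho\le\eta'$ implies $|\alpha^*(t)-\alpha^N|\le\eta$. It follows that
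$$\frac1{\tau_k}\int_0^{\tau_k}|\alpha(t)-\alpha^N|\,dt\to0.$$
Apply Dynkin's formula under $\alpha$ to the stationary solution of (N). Since $f$ is uniformly continuous, this gives $\mathcal J_{\tau_k}(\alpha)/\tau_k\to\lambda^N$. ∎

**Remark.** The proofs also apply if $F_x(n/N)$ in (N) is perturbed by $O(1/N)$. In particular, the running cost may depend on the empirical measure of the other $N-1$ players, as in [10].

## 7. Sharpness

### The order $1/N$

Take states $\pm1$, rates in $[\frac12,2]$, $f=\frac12(a-1)^2$ and $F_\sigma(m)=\hat m^2$. The MFG rates are identically $1$, the assumptions hold, and $\varrho=0$.

By Theorem A, the equilibrium rates are $1+O(1/N)$. Under the invariant law,
$$0=\mathbb E\mathcal L\hat m^2\ge\frac2N-4\,\mathbb E\hat m^2-\frac CN\,\mathbb E|\hat m| .$$
Hence $\lambda^N\ge\mathbb E\hat m^2\ge c/N$.

### Proof of Theorem C

The cost is monotone because $(m-m')\cdot(F(m)-F(m'))=(\hat m-\hat m')^2$.

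*The mean field game.* In a stationary equilibrium, let $p=u_+-u_-$, and let $\bar p$ be its projection onto $[-1,1]$. The flip rate in state $\sigma$ is $1+\sigma\bar p$, so $\hat m=-\bar p$. Also $H_+-H_-=-2p$ and $F_+-F_-=2\hat m$. Subtracting the two Bellman equations gives $p+\bar p=0$. Thus $p=\hat m=\varrho=0$.

Direct substitution shows that the ergodic master equation is solved by
$$U_\sigma(m)=-\frac{b_*}2\sigma\hat m-\frac{b_*^2+15}{8(1-b_*)}\hat m^2,\qquad b_*=1-\sqrt2 .$$
Its rates $1-b_*\sigma\hat m$ lie in $(\frac12,\frac32)$, so it remains a solution for the action set $[a_-,2]$ when $0<a_-\le\frac12$. By Lemma 1, it then generates all solutions of (1), up to constants. Hence (A3) holds with $R=\sqrt2-1$ and $R'=\frac12$. This proves the last assertion of the theorem.

*The $N$-player equilibrium.* Return to the action set $[0,2]$. Let $\sigma$ be a player's state, let $M$ be the sum of the other players' states, and put $h=1/N$. We look for a solution of the form
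$$a=1-bh\,\sigma M,\qquad V=-\tfrac12bh\,\sigma M+chM^2 .$$
A flip of her own state changes $V$ by $bh\sigma M$. So $a$ is the optimal rate whenever $0<b<N/(N-1)$.

If all players use this feedback, the generator $L$ of the joint process satisfies
$$\begin{aligned}L(\sigma M)&=(-4+2bh(N-2))\,\sigma M+2bhM^2+2bh(N-1),\\
L(M^2)&=(-4+4bh(N-3))\,M^2+4bh(N-2)\,\sigma M+4(N-1)(1+bh).\end{aligned}$$
The running cost is
$$\ell=\tfrac12b^2h^2M^2+h(\sigma M+1)-\tfrac{15}2h^2(M^2+2\sigma M+1).$$

The ergodic Nash system requires $\ell+LV$ to be a constant $\lambda^N$. Write $b=(1-kh)/(1-h)$. The coefficients of $\sigma M$ and $M^2$ vanish exactly when
$$1-15h+2b+(1-2h)\,b\,(4c-b)=0,\qquad8c(k+2b)+b^2+15=0 .$$
At $h=0$ these equations have the solution $(c,k)=(-\frac12,2)$, and their Jacobian in $(c,k)$ has determinant $-16$. The implicit function theorem gives solutions for large $N$, with $(c,k)\to(-\frac12,2)$.

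All rates lie in $[k/N,\,2-k/N]$. By verification, the profile is an exact Nash equilibrium. Its cost is
$$\lambda^N=h-\tfrac{15}2h^2-b^2h^2(N-1)+4ch(N-1)(1+bh)\longrightarrow-2 .$$

The number $i$ of players in state $+1$ is a birth–death chain with birth rate $2bh(N-i)(i+\nu)$ and death rate $2bh\,i(N-i+\nu)$, where $\nu=k/(2b)\to1$. By detailed balance, its invariant law is beta-binomial with parameters $(N,\nu,\nu)$. Hence $i/N$ converges in law to the uniform distribution on $[0,1]$. ∎

## References

1. A. Arapostathis, A. Biswas, J. Carroll, *On solutions of mean field games with ergodic cost*, J. Math. Pures Appl. 107 (2017).
2. E. Bayraktar, A. Cohen, *Analysis of a finite state many player game using its master equation*, SIAM J. Control Optim. 56 (2018).
3. P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, *The Master Equation and the Convergence Problem in Mean Field Games*, Princeton University Press, 2019.
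4. P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, *Long time average of mean field games with a nonlocal coupling*, SIAM J. Control Optim. 51 (2013).
5. P. Cardaliaguet, A. Porretta, *Long time behavior of the master equation in mean field game theory*, Anal. PDE 12 (2019).
6. P. Cardaliaguet, C. Rainer, *An example of multiple mean field limits in ergodic differential games*, arXiv:1907.09785.
7. A. Cecchin, G. Pelino, *Convergence, fluctuations and large deviations for finite state mean field games via the master equation*, Stochastic Process. Appl. 129 (2019).
8. A. Cohen, E. Huffman, *Uniform-in-time convergence rates to a nonlinear Markov chain for mean-field interacting jump processes*, arXiv preprint (2025), to appear in SIAM J. Control Optim.
9. A. Cohen, E. Zell, *Analysis of the finite-state ergodic master equation*, arXiv:2204.05373.
10. A. Cohen, E. Zell, *Asymptotic Nash equilibria of finite-state ergodic Markovian mean field games*, arXiv:2404.11695.
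11. A. Cohen, A. Zitridis, *Turnpike estimates and limiting behavior for N-player differential games under displacement monotonicity*, arXiv:2611.31906.
12. F. Delarue, A. Tse, *Uniform in time weak propagation of chaos on the torus*, arXiv preprint (2021).
13. N. Gast, *Expected values estimated via mean-field approximation are 1/N-accurate*, Proc. ACM Meas. Anal. Comput. Syst. 1 (2017).
14. D. Lacker, *On the convergence of closed-loop Nash equilibria to the mean field game limit*, Ann. Appl. Probab. 30 (2020).
15. J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007).
16. D. F. Redaelli, *Long-time and large-population limits of displacement monotone linear-quadratic Nash systems*, arXiv:2609.31091.
17. M. L. Puterman, *Markov Decision Processes*, Wiley, 1994.
18. Y. Sannikov, A. Skrzypacz, *Impossibility of collusion under imperfect monitoring with flexible production*, Amer. Econ. Rev. 97 (2007).
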